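\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Sparse}{\mathsf{Sparse}}
\newcommand{\Norm}{\mathsf{Norm}}
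\newcommand{\Split}{\mathsf{Split}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}

\title{Optimal Update Time for Dynamic Regression on Adaptive Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maintaining the least-squares cost $\min_x\|\bA x-b\|_2^2$ for a fixed $n\times d$ matrix $\bA$, while an adaptive adversary changes $K$ labels in each round. Cherapanamjeri, Silwal, Woodruff, Zhang, Zhang and Zhou obtained amortized update time $\tO(\sqrt{K\nnz(\bA)}\,(\sqrt{\kappa(\bA)}+\eps^{-3}))$ for relative error $\eps$. We obtain \emph{worst-case} update time $\tO(K/\eps^2)$, which matches the bound for oblivious inputs. Pre-processing takes time $\tO(\nnz(\bA)+n+\poly(d/\eps))$, and neither bound involves the condition number. The algorithm runs on a word RAM and allows an additive error $\zeta$, on which its running time depends polylogarithmically. We complement it with two lower bounds under the online matrix-vector conjecture. The bound $K/\eps^2$ cannot be improved by a polynomial factor. Moreover, the additive error cannot be dropped: without it, update time $(K\nnz(\bA))^{1/2-o(1)}$ is necessary on a word RAM.
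\end{abstract}

\section{Introduction}
A randomized data structure is often used inside a loop in which its answers influence its later inputs. Those inputs are then correlated with its random bits, and the usual analysis no longer applies. A general remedy is to hide the random bits with differential privacy, so that $\tO(\sqrt T)$ copies of the data structure withstand $T$ adaptive rounds~\cite{HKM20,BKM22}. Cherapanamjeri, Silwal, Woodruff, Zhang, Zhang and Zhou~\cite{CSW23} applied this method to least-squares regression with changing labels, and Feng et al.~\cite{FFL25} extended it to maintain a solution vector. In both works, robustness costs a polynomial factor in the update time.

In the streaming model, such a factor has recently been shown to be unnecessary. Gribelyuk, Lin, Woodruff, Yu and Zhou~\cite{GLW26} estimate the second moment of an adaptive turnstile stream in polylogarithmic space. Gribelyuk, Lin, Lyu, Majid, Woodruff, Yu and Zhou~\cite{GLL26} reduce the space to $\tO(\eps^{-2})$, and along the way settle the sample complexity of adaptive data analysis. These algorithms draw new sketches throughout the stream. That is cheap for a frequency vector, but not for a regression residual. Changing one label can change all $n$ entries of the residual, and drawing a new sketch of it ordinarily requires solving linear systems in $\bA$. This leaves the question of whether robust regression must pay a polynomial overhead in time.

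\subsection{Our Contributions}
We show that it need not, and that the resulting update time is conditionally optimal.

\paragraph{Dynamic regression on adaptive inputs.}
We use the model of \cite{CSW23}. The algorithm pre-processes a matrix $\bA$ with $n$ rows and $d\le n$ columns, together with an initial label vector. In each of $T$ rounds:
\begin{enumerate}
\item The adversary, who has seen all earlier outputs, changes at most $K$ entries of the label vector $b$.
\item The algorithm outputs an estimate $\widehat F$ of $F(\bA,b)=\min_x\|\bA x-b\|_2^2$.
\end{enumerate}
We work on a word RAM. The entries of $\bA$ and $b$ are integers of magnitude at most $U$; fixed-point inputs reduce to this case by scaling. The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$, $T$, $U$, $1/\eps$, $1/\zeta$ and $1/\delta$.

\begin{theorem}[Main theorem]\label{thm:main}
For all $\eps,\zeta,\delta\in(0,1)$, there is an algorithm with pre-processing time $\tO(\nnz(\bA)+n+\poly(d/\eps))$ and worst-case update time $\tO(K/\eps^2)$ with the following guarantee. Against any adaptive adversary, with probability at least $1-\delta$, in every round
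\[|\widehat F-F(\bA,b)|\le\eps F(\bA,b)+\zeta.\]
\end{theorem}

The main theorem of \cite{CSW23} has amortized update time $\tO(\sqrt{K\nnz(\bA)}\,(\sqrt{\kappa(\bA)}+\eps^{-3}))$. That paper also gives an exact algorithm with update time $O(Kd)$ after a singular value decomposition. The algorithm of \cite{FFL25} returns more, namely a solution vector, and its update time is polynomial in $d$. We know of no earlier robust algorithm that avoids a polynomial dependence on the size of $\bA$. Up to logarithmic factors, Theorem~\ref{thm:main} matches the update time that \cite{CSW23} achieve for \emph{oblivious} inputs.

\paragraph{Lower bounds.}
Our lower bounds assume the online matrix-vector (OMv) conjecture~\cite{HKNS15}, which is stated in Section~\ref{sec:lower}. They allow polynomial pre-processing time, amortization, and failure probability $1/3$.

\begin{theorem}[Informal; see Theorem~\ref{thm:lower}]\label{thm:lower-informal}
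Assume the OMv conjecture and let $\gamma>0$ be a constant. Even when $\kappa(\bA)\le2$ and $U=\poly(n)$:
\begin{enumerate}
\item No algorithm achieves error $\eps F+\eps$ with update time $O((K/\eps^2)^{1-\gamma})$.
\item No algorithm achieves error $F/10$ with update time $O((K\nnz(\bA))^{1/2-\gamma})$.
\end{enumerate}
\end{theorem}

The second part explains the term $\zeta$. The guarantee in \cite{CSW23} is stated in purely multiplicative form, with arithmetic at unit cost. With words of logarithmic size, that form admits no polynomial improvement on their bound, because $F$ can be exponentially small even for well-conditioned integer inputs. Theorem~\ref{thm:main} does give a purely multiplicative guarantee in every round where $F\ge1/\poly(n)$, which is the assumption made in \cite{FFL25}.

Two limitations remain. The term $\poly(d/\eps)$ has a large exponent, which we have not optimized. Also, the first lower bound uses $d=\Theta(K/\eps^2)$, so faster algorithms may exist for smaller $d$.

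\subsection{Our Techniques}
\paragraph{The streaming recursion.}
Our starting point is the estimator-corrector-learner method of \cite{GLW26}. One writes the current vector as $r+w$, where $w$ is a combination of recent updates. If $r$ and $w$ are nearly orthogonal, their squared norms add. Otherwise, moving a multiple of $w$ out of $r$ shortens $r$, which can happen only $\tO(\eps^{-2})$ times. We take two further ideas from \cite{GLL26}: a binary recursion in which a parent rescales the state of its child, and a hierarchy of samples that tolerates $\tO(\eps^{-2})$ adaptive corrections with $\tO(\eps^{-2})$ sketch rows. We prove the versions we need, with worst-case time bounds and finite precision, but these ideas are theirs.

\paragraph{Fresh sketches of the residual.}
The recursion needs an unlimited supply of independent sketch rows whose entries can each be computed in polylogarithmic time. We decompose the orthogonal complement of the column space of $\bA$ along a binary tree, as in tall-skinny QR factorization~\cite{DGHL12}. Each piece has dimension at most $d$, and each label touches $O(\log n)$ pieces. For each piece we tabulate a pool of vectors that is good in \emph{every} direction, in the spirit of~\cite{CN20}. A fresh row picks one pool vector and one sign for each piece. This gives the desired update time after $\tO(n\poly(d/\eps))$ pre-processing.

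\paragraph{Input-sparsity pre-processing.}
When $n$ is much larger than $d/\eps$, it suffices to survive $n^{1.01}$ updates while the tables are built in the background. We remove $n^{0.93}$ rows so that all the others have tiny leverage. For the remaining rows, a small uniform sample yields one solution vector that stays nearly optimal under \emph{every} change of $n^{0.75}$ labels. The residual norm of that vector is tracked with a CountSketch so accurate that the outputs reveal almost nothing about it.

\paragraph{Lower bounds.}
With relative error $\eps$, estimates of $\|\bM v-y\|_2^2$ determine a residual of dimension $\Theta(\eps^{-2})$ up to half of its norm. Repeating this recovers $\bM v$ exactly. Jiang, Peng and Weinstein~\cite{JPW23} used iterative refinement in a similar way to prove hardness under row updates.

\section{Preliminaries}
\paragraph{Notations.}
Let $\Lambda=\log(2nTU/(\eps\zeta\delta))$. Words have $\Theta(\Lambda)$ bits. All counts and inverse accuracy parameters below are at most $e^{O(\Lambda)}$. An event holds \emph{with high probability} if it fails with probability at most $e^{-C\Lambda}$, for a constant $C$ that we may choose. We take union bounds over $e^{O(\Lambda)}$ such events without comment, and enforce all time bounds by cutting off the computation. We write $a=(1\pm\eps)b$ if $|a-b|\le\eps b$. For a distribution $\calD$ or a sample $S$, we write $\calD q$ and $Sq$ for the mean of a function $q$.

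\subsection{Differential Privacy}
A mechanism is \emph{$(\gamma,\delta')$-private} if, for any two neighboring datasets and any analyst, the probabilities $p,p'$ of any event about the transcript satisfy $p\le e^\gamma p'+\delta'$.

\begin{theorem}[Composition \cite{DRV10,VW21}]\label{thm:composition}
Let $\gamma\le1$. Any $k$ interactive $(\gamma,0)$-private mechanisms, used adaptively and possibly interleaved, are jointly $(k\gamma,0)$-private. For every $\delta'>0$ they are also jointly $(\gamma\sqrt{2k\ln(1/\delta')}+2k\gamma^2,\delta')$-private.
\end{theorem}

\begin{definition}
A number $a$ is an \emph{$\alpha$-answer} for $z$ if either $a=0$ and $|z|\le9\alpha$, or $|a|\ge7\alpha$ and $|a-z|\le\alpha$.
\end{definition}
In the second case, $|z|\ge6\alpha$ and $a/z\in[5/6,7/6]$.

\begin{lemma}[Sparse vector technique; see \cite{DR14}]\label{lem:sparse}
There is a procedure $\Sparse(\alpha,k)$ that responds to each input number in time $\tO(1)$ with a multiple of $\alpha/4$, and stops after $k$ nonzero responses. With high probability, each response is an $\alpha$-answer for every $z$ within $\alpha/2$ of the input. If each input changes by at most $\xi$ between neighboring datasets, then the procedure is a sequence of at most $2k$ mechanisms, each $(O(\Lambda\xi/\alpha),0)$-private.
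\end{lemma}
\begin{proof}
Run \textsc{AboveThreshold} on the absolute values of the inputs, with threshold $8\alpha$ and Laplace noise of scale $\Theta(\alpha/\Lambda)$. Respond $0$ until it fires. When it fires, release the input with Laplace noise of the same scale, rounded to a multiple of $\alpha/4$, and restart. With high probability all noise terms are at most $\alpha/4$ in magnitude, which gives the accuracy claim. The privacy claim is that of \textsc{AboveThreshold} and the Laplace mechanism. On a word RAM, we round inputs to a grid finer than $\xi$ and use discrete Laplace noise, sampled with total variation error $e^{-C\Lambda}$.
\end{proof}

The sample bound in the next theorem is due to \cite{GLL26}. We need a form that charges only for nonzero responses and takes nearly linear worst-case time per query. Appendix~\ref{app:monitor} gives a proof.

\begin{theorem}[Monitor]\label{thm:monitor}
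Let $\calD$ be a distribution on a finite set $X$, and let $\alpha\in(0,1)$. There is a mechanism that draws $\tO(\sqrt k/\alpha+\alpha^{-2})$ samples from $\calD$ and responds to adaptive queries $q:X\to[-1,1]$ with multiples of $\alpha/4$. Given the values of $q$ on the samples, as $\tO(1)$-bit fixed-point numbers, it responds in worst-case time $\tO(\sqrt k/\alpha+\alpha^{-2})$. With high probability, until it has given $k$ nonzero responses, each response is an $\alpha$-answer for every $z$ within $\alpha/4$ of $\calD q$.
\end{theorem}

\subsection{Numerical Linear Algebra}
The \emph{leverage score} of row $a_i$ of a matrix $\bB$ is the maximum of $(a_i^\top y)^2/\|\bB y\|_2^2$ over $\bB y\ne0$. It equals the squared norm of row $i$ of an orthonormal basis for the column space.

\begin{theorem}[Matrix Chernoff bound \cite{Tro12}]\label{thm:chernoff}
Let $\mathbf X_i$ be independent positive semidefinite $r\times r$ matrices with $\|\mathbf X_i\|\le R$ and $\sum_i\E\mathbf X_i=\bI$. For $\eta\in(0,1)$, we have $\Pr[\|\sum_i\mathbf X_i-\bI\|>\eta]\le2r e^{-\eta^2/(3R)}$.
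\end{theorem}

A \emph{CountSketch} $\bS$ with $N$ rows~\cite{CCF04} has one random sign in a random position of each column, independently across columns. For fixed $u,v$ of norm at most $1$, the number $\ip{\bS u}{\bS v}$ has mean $\ip uv$ and variance at most $2/N$. We also use that linear algebra in dimension $O(d)$ on $\poly(d\Lambda)$-bit rationals can be done exactly in time $\poly(d\Lambda)$.

\section{Dynamic Regression}\label{sec:dynamic}
In this section we prove the main theorem with slower pre-processing.

\begin{theorem}\label{thm:tables}
The guarantee of Theorem~\ref{thm:main} can be achieved with pre-processing time $\tO(n\poly(d/\eps))$ and worst-case update time $\tO(K/\eps^2)$.
\end{theorem}

\subsection{Basic Setting}\label{sec:setting}
We make two simplifications, here and in Section~\ref{sec:prep}. First, we take $K=1$, by splitting each update into single-label updates. Second, it suffices to achieve error $O(\eps)F+E$ for some $E=\poly(n,T)$ independent of $U$. Indeed, we can multiply all labels by $\lceil\sqrt{E/\zeta}\,\rceil$, rescale the outputs, and adjust $\eps$ by a constant factor.

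In this section we also start from $b=0$, and feed in the initial labels as $n$ updates during pre-processing. Give $\R^n\times\R^T$ the seminorm
\[\|(b,c)\|^2=F(\bA,b)+\|c\|_2^2\]
and the associated inner product. If round $t$ adds $\Delta_t$ to label $i_t$, put $v_t=(\Delta_te_{i_t},e_t)$. Then $\|v_1+\dots+v_t\|^2=F(\bA,b)+t$, so it suffices to estimate this quantity with relative error $\eps$. The extra coordinates control the coefficients of linear combinations: with $Z=T(2U+1)$,
\begin{equation}\label{eq:coeff}
\|c\|_\infty\le\Big\|\sum_sc_sv_s\Big\|\le Z\|c\|_\infty\qquad\text{for all }c\in\R^T.
\end{equation}

\subsection{Fresh Sketches of the Residual}
\begin{lemma}[Sampling lemma]\label{lem:sampler}
Let $\eta\in(0,1/9)$. In time $\tO(n\poly(d/\eta))$ we can build tables that describe a distribution $\calD$ on linear functionals $g$ on $\R^n\times\R^T$, with the following properties.
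\begin{enumerate}
\item With high probability over the tables, for some fixed $M=O(\log(1/\eta))$ and \emph{all} $u$ with $\|u\|\le1$,
\[\big|\E_{g\sim\calD}\min(g(u)^2,M^2)-\|u\|^2\big|\le7\eta.\]
\item An independent $g\sim\calD$ can be sampled lazily, so that each value $g(v_t)$ is computed to $O(\Lambda)$ binary places in worst-case time $\tO(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a balanced binary tree whose nodes are intervals $I$ of rows and whose leaves are single rows. Let $\calV_I\subseteq\R^n$ be the column space of $\bA$ after the rows outside $I$ are set to zero. If $I$ has children $I_0,I_1$, then $\calV_I\subseteq\calV_{I_0}\oplus\calV_{I_1}$; let $\calW_I$ be the orthogonal complement of $\calV_I$ in this sum. If $I=\{i\}$, let $\calW_I$ be the orthogonal complement of $\calV_I$ in $\R e_i$. In both cases $\dim\calW_I\le d$.

By induction up the tree, $\R^n$ is the orthogonal sum of the column space of $\bA$ and all the $\calW_I$. Let $\bQ_I\in\R^{n\times d}$ hold an orthonormal basis of $\calW_I$, padded with zero columns. Its rows outside $I$ vanish, and
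\begin{equation}\label{eq:tree}
F(\bA,b)=\sum_I\|\bQ_I^\top b\|_2^2.
\end{equation}
We compute $\bQ_I$ in time $|I|\poly(d\Lambda)$ by exact Gram--Schmidt on $O(d)$ integer vectors, normalizing only at the end.

Next draw a pool of $N=\Lambda\poly(d/\eta)$ independent uniform vectors from $\{\pm1\}^d$. Let $\pi$ be a uniform element of the pool. For a suitable $R=O(\sqrt{\log(1/\eta)})$, with high probability every unit vector $z\in\R^d$ satisfies
\begin{equation}\label{eq:pool}
\|\ip\pi z\|_{L_2}=1\pm\eta,\qquad\|(|\ip\pi z|-R)_+\|_{L_2}\le\eta.
\end{equation}
Indeed, for $\pi$ uniform on the whole cube, the two norms are $1$ and at most $\eta/2$. The squares of the two functions are bounded by $d$ and are $2d$-Lipschitz in $z$. So Hoeffding's inequality and a union bound over an $\eta^2/(16d)$-net give \eqref{eq:pool}.

Define
\[g(b,c)=\sum_I\sigma_I\ip{\pi_I}{\bQ_I^\top b}+\sum_t\sigma_tc_t,\]
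where the $\sigma$'s are uniform signs, the $\pi_I$ are uniform in the pool, and all are independent. We tabulate the entries in $I$ of $\bQ_I\pi$, for every node $I$ and pool vector $\pi$. These are $O(nN\log n)$ numbers. Evaluating $g(v_t)$ involves only the $O(\log n)$ nodes that contain $i_t$. We draw $(\sigma_I,\pi_I)$ on first use and store it in a balanced search tree. This proves the second property.

For the first, fix $u=(b,c)$. By \eqref{eq:tree}, \eqref{eq:pool} and the independence of the signs, $\|g(u)\|_{L_2}=(1\pm\eta)\|u\|$. Clip the term of each node $I$ at magnitude $R\|\bQ_I^\top b\|_2$, and let $g'$ be the resulting sum. The parts removed are independent and symmetric, so $\|g(u)-g'\|_{L_2}\le\eta$. Hoeffding's inequality gives $\Pr[|g'|>s]\le2e^{-s^2/(2R^2)}$. Hence $\|(|g'|-M)_+\|_{L_2}\le\eta$ for a suitable $M=O(\log(1/\eta))$. It follows that $\|(|g(u)|-M)_+\|_{L_2}\le2\eta$. Thus $\|\min(|g(u)|,M)\|_{L_2}$ is within $3\eta$ of $\|u\|$, and squaring finishes the proof.
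\end{proof}

\subsection{An Orthogonalization Subroutine}
This subsection applies in any space with a positive semidefinite inner product. Fix a power of two $\alpha\le10^{-4}$. A \emph{checker} takes a question $(u,v)$ with $\|u\|,\|v\|\le1$ and returns an $\alpha$-answer for $\ip uv$ that is a multiple of $\alpha/4$. Fix also powers of two $\nu_{\min}<1<\nu_{\max}$ with $\nu_{\max}/\nu_{\min}=e^{O(\Lambda)}$.

For $\|r\|\le\nu_{\max}$, the procedure $\Norm(r)$ asks $(r/\nu,r/\nu)$ for $\nu=\nu_{\max},\nu_{\max}/2,\dots,\nu_{\min}$. At the first answer $a\ge1/8$ it returns $\nu^2a$. If there is none, it returns $0$. An answer below $1/8$ implies $\|r\|\le\nu/2$, so every question is legal. The result is either $(1\pm9\alpha)\|r\|^2$ and at least $\nu_{\min}^2/8$, or it is $0$ and $\|r\|\le\nu_{\min}$.

Algorithm~\ref{alg:split} is a damped form of the learning step of \cite{GLW26}, repeated until the checker is satisfied.

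\begin{algorithm}[htb]
\caption{$\Split(x,w,\rho,W)$}\label{alg:split}
\begin{algorithmic}[1]
\State $\lambda\gets1$
\While{$\rho>0$}
\State Choose powers of two $\nu,\nu'$ with $2\rho\le\nu^2<8\rho$ and $2W\le\nu'^2<8W$
\State $a\gets$ the answer to the question $((x-\lambda w)/\nu,\ w/\nu')$
\State \textbf{if} $a=0$ \textbf{then} exit the loop
\State $\lambda\gets\lambda+a\nu/(2\nu')$;\quad $\rho\gets\Norm(x-\lambda w)$ \Comment{one \emph{step}}
\EndWhile
\State \Return $(\lambda,\rho)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:split}
Suppose that $1\le\|w\|\le\nu_{\max}$, $\|x-w\|\le\nu_{\max}$, $W=(1\pm0.1)\|w\|^2$, and $\nu_{\min}^2/8\le\rho=(1\pm10\alpha)\|x-w\|^2$. If the checker is correct, then the following hold.
\begin{enumerate}
\item Each step multiplies $\|x-\lambda w\|^2$ by at most $1-\alpha^2$.
\item There are $O(\Lambda)$ steps, each with $O(\Lambda)$ questions, and $\lambda$ is a fixed-point number with $O(\Lambda)$ bits.
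\item On return, either $\rho=0$ and $\|x-\lambda w\|\le\nu_{\min}$, or $\rho=(1\pm10\alpha)\|x-\lambda w\|^2$ and
\begin{equation}\label{eq:pyth}
\|x\|^2=(1\pm100\alpha)(\rho+\lambda^2\|w\|^2).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=x-\lambda w$ and $z=\ip rw/(\nu\nu')$. We have $\|r\|\le\nu\le3\|r\|$ and $\|w\|\le\nu'\le3\|w\|$. If $a\ne0$, the step removes from $r$ a fraction
\[\theta=\frac az\cdot\frac{\|w\|^2}{2\nu'^2}\in\Big[\frac1{22},1\Big]\]
of its component along $w$. That component has length at least $|z|\,\|r\|\ge6\alpha\|r\|$. So $\|r\|^2$ drops by at least $36\theta\alpha^2\|r\|^2\ge\alpha^2\|r\|^2$, which proves (1).

The component starts with length at most $\nu_{\max}$ and shrinks by a factor of at most $21/22$ in each step. A step requires its length to be $\Omega(\alpha\nu_{\min})$. This bounds the number of steps. Each increment of $\lambda$ is an $O(\Lambda)$-bit fixed-point number, so (2) follows.

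If the loop ends with $a=0$, then $|\ip rw|\le81\alpha\|r\|\|w\|$. Hence $\|r+\lambda w\|^2=(1\pm81\alpha)(\|r\|^2+\lambda^2\|w\|^2)$, which gives (3).
\end{proof}

\subsection{Dynamic Algorithm with Adversarial Robustness}
\paragraph{Overview of the algorithm.}
Algorithm~\ref{alg:main} is a version of the binary recursion of \cite{GLL26}. Let $H=\lceil\log_2T\rceil$. For $0\le j\le H$, divide the rounds into consecutive \emph{level-$j$ blocks} of length $2^j$. Level $j$ holds a linear combination $w_j$ of the vectors $v_s$ in its current block, and $w_H$ is the sum of all updates. It keeps $r_j=w_j-w_{j-1}$ nearly orthogonal to $w_{j-1}$ by rescaling all lower levels. The number $\rho_j$ estimates $\|r_j\|^2$. The vectors themselves are stored only through sketches.

\paragraph{Formal description of the algorithm.}
Choose powers of two $\alpha=\Theta(\eps/(H+1))$, $\nu_{\max}=\Theta(Z)$ and $\nu_{\min}=\Theta(\alpha/Z)$ with
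\[\alpha\le\frac{\eps}{10^4(H+1)},\qquad\nu_{\max}\ge6Z,\qquad\nu_{\min}\le\frac{\alpha}{2Z}.\]

\begin{algorithm}[htb]
\caption{Round $t$ of the dynamic algorithm}\label{alg:main}
\begin{algorithmic}[1]
\For{$j=0,\dots,H$}
\State \textbf{if} a level-$j$ block begins \textbf{then} $w_j\gets0$, $\rho_j\gets0$, and start a new checker $C_j$
\State $w_j\gets w_j+v_t$
\EndFor
\State $W_0\gets\Norm(w_0)$, using $C_0$
\For{$j=1,\dots,H$, using $C_j$}
\State \textbf{if} the second half of the level-$j$ block begins \textbf{then} $\rho_j\gets\Norm(w_j-w_{j-1})$
\State $(\lambda_j,\rho_j)\gets\Split(w_j,w_{j-1},\rho_j,W_{j-1})$;\quad $W_j\gets\rho_j+\lambda_j^2W_{j-1}$
\EndFor
\State Output $W_H$
\For{$j=0,\dots,H$}
\State $\mu_j\gets\prod_{i>j}\lambda_i$;\quad $w_j\gets\mu_jw_j$;\quad $\rho_j\gets\mu_j^2\rho_j$
\State \textbf{if} $\rho_j<\nu_{\min}^2/8$ \textbf{then} $\rho_j\gets0$
\EndFor
\end{algorithmic}
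\end{algorithm}

After rescaling, we round $\rho_j$ with relative error at most $\alpha/(10T)$. Since $\Norm$ has relative error at most $9\alpha$, the total stays below $10\alpha$.

\paragraph{Analysis of the algorithm.}
The next two lemmas hold for as long as all checkers have answered correctly. We use two facts about the rescaling. It replaces $r_j$ by $\mu_j(w_j-\lambda_jw_{j-1})$. Also, the coefficient of $v_s$ in $w_j$ is the product of all values of $\mu_j$ from round $s$ on.

\begin{lemma}[Accuracy]\label{lem:accuracy}
Every output is $(1\pm\eps)\|w_H\|^2$. At the end of every round, $\|w_j\|\le2Z$ for all $j$, and hence all coefficients of $w_j$ have magnitude at most $2Z$.
\end{lemma}
\begin{proof}
We induct on rounds, and within a round on $j$. After $v_t$ is added, its coefficient in each $w_j$ is $1$, so $1\le\|w_j\|\le3Z$. In particular $W_0=(1\pm9\alpha)\|w_0\|^2$. We claim that for $j\ge1$, before rescaling,
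\begin{equation}\label{eq:level}
\|w_j\|^2=(1\pm100\alpha)(\rho_j+\lambda_j^2\|w_{j-1}\|^2).
\end{equation}
In the first half of a block we have $w_j=w_{j-1}$, $\rho_j=0$ and $\lambda_j=1$, so this is trivial. In the second half, adding $v_t$ does not change $r_j$, and rescaling treats $\rho_j$ and $\|r_j\|^2$ alike. So Lemma~\ref{lem:split} applies and gives \eqref{eq:level} whenever it returns $\rho_j>0$.

Suppose instead that $\rho_j=0$ in the second half. When $\rho_j$ was set to zero, the corresponding residual had norm at most $\nu_{\min}$. Since then it has only been multiplied by consecutive values of $\mu_j$. Their product is $1$ or a coefficient of $w_j$ at the end of the previous round, so it is at most $2Z$ in magnitude. Hence $\|w_j-\lambda_jw_{j-1}\|\le\alpha\le\alpha\|w_j\|$, and \eqref{eq:level} follows.

By \eqref{eq:level}, $W_j$ is within a factor $e^{110(j+1)\alpha}$ of $\|w_j\|^2$. This supplies the hypothesis of Lemma~\ref{lem:split} at the next level, and proves the claim about the output. Finally, \eqref{eq:level} gives $\mu_j^2\|w_j\|^2\le(1-100\alpha)^{-H}\|w_H\|^2\le4Z^2$. The bound on the coefficients follows from \eqref{eq:coeff}.
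\end{proof}

\begin{lemma}[Number of corrections]\label{lem:budget}
Each checker gives $O(\Lambda^2/\alpha^2)$ nonzero answers.
\end{lemma}
\begin{proof}
It suffices to show that $\Split$ makes $O(\Lambda/\alpha^2)$ steps at level $j$ during one block. Let $r^0=\sum_sc_sv_s$ be the value of $r_j$ when the second half begins. It involves only rounds $s$ in the first half. At a later moment, let $r$ be the current residual and let $\Pi$ be the product of the values of $\mu_j$ applied since then. If $\Pi=0$, then $\rho_j=0$ and there are no more steps.

Otherwise, $r$ has coefficients $\Pi c_s$ on the first half, because $w_{j-1}$ involves only the second half. By \eqref{eq:coeff},
\[\|r\|/|\Pi|\ge\|c\|_\infty\ge\|r^0\|/Z.\]
The left side starts at $\|r^0\|$, is unaffected by rescaling, and is multiplied by at most $\sqrt{1-\alpha^2}$ in each step. So there are at most $2\alpha^{-2}\ln Z$ steps.
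\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
Build the tables of Lemma~\ref{lem:sampler} with $\eta=\alpha/200$, taking $M$ to be a power of two. Implement each checker by a new monitor for $\calD$ (Theorem~\ref{thm:monitor}), with accuracy $\alpha/M^2$ and with $k=O(\Lambda^2/\alpha^2)$ larger than the bound in Lemma~\ref{lem:budget}. It draws $\tO(\eps^{-2})$ functionals $g$. Given a question $(u,v)$, put $u_\pm=(u\pm v)/2$, submit the query
\[q(g)=M^{-2}\big[\min(g(u_+)^2,M^2)-\min(g(u_-)^2,M^2)\big],\]
and multiply the response by $M^2$. Since $\|u_+\|^2-\|u_-\|^2=\ip uv$, we have $|M^2\calD q-\ip uv|\le14\eta<\alpha/10$.

For each of its samples $g$, the checker $C_j$ maintains $g(w_j)$ and $g(w_{j-1})$. Both $g(u_+)$ and $g(u_-)$ are linear combinations of these two values, with coefficients of magnitude $e^{O(\Lambda)}$. The stored values are rounded to a fixed number of binary places after each operation. A rounding error is later multiplied only by consecutive values of $\mu_j$ or $\mu_{j-1}$. By Lemma~\ref{lem:accuracy}, it grows by a factor of at most $2Z$. Therefore $O(\Lambda)$ binary places suffice to change each $M^2q(g)$ by at most $\alpha/10$.

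The rounded query is a function of $g$ that is determined by the tables, the updates, and the earlier responses of all checkers. Different monitors use independent samples. For any one monitor, we may thus regard the adversary and the rest of the algorithm together as the analyst in Theorem~\ref{thm:monitor}. By induction over the questions, with high probability every answer is correct and no monitor exhausts its budget. Lemma~\ref{lem:accuracy} then gives the required accuracy.

In each round, every level evaluates $v_t$ on $\tO(\eps^{-2})$ functionals and asks $O(\Lambda^2)$ questions. All numbers have $\tO(1)$ bits. So a round takes worst-case time $\tO(\eps^{-2})$.
\end{proof}

\section{Faster Pre-processing Time}\label{sec:prep}
Let $C$ be a large constant. If $n\le(d\Lambda/\eps)^C$, then Theorem~\ref{thm:tables} already implies Theorem~\ref{thm:main}. So assume $n>(d\Lambda/\eps)^C$. Every factor $\poly(d\Lambda/\eps)$ below is then at most $n^{0.001}$. Put
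\[\tau=n^{-0.87},\qquad\eta=n^{-0.03},\qquad L=2\lceil n^{0.75}\rceil,\qquad T_0=\lceil n^{1.01}\rceil.\]

\subsection{Removing the Heavy Rows}
We need the leverage scores to be small with respect to the rows that \emph{remain}. The next proof combines the determinant argument for outlier removal~\cite{DV04} with leverage estimation from a uniform sample~\cite{CLM15}.

\begin{lemma}\label{lem:heavy}
In time $\tO(\nnz(\bA)+n)$ we can find, with high probability, a set $J$ of at most $n^{0.93}$ rows such that the matrix $\bB$ of the other rows has all leverage scores at most $\tau$.
\end{lemma}
\begin{proof}
Let $s=\lceil n^{0.01}\rceil$, $\theta=\lceil n^{0.9}\rceil^{-1}$, $Y=1+\|\bA\|_F^2$ and $\mu=Y^{-d}$. Sample each row with probability $1/s$ into a set $R$, and maintain $\bG=\sum_{i\in R}a_ia_i^\top$. The \emph{score} of a vector $a$ is $a^\top(\bG+\mu\bI)^{-1}a$.

In one \emph{pass}, scan $R$ and delete each row whose current score exceeds $\theta$. A deletion multiplies $\det(\bG+\mu\bI)$ by less than $1-\theta$. The determinant always lies in $[\mu^d,Y^d]$, so there are $\tO(d^2/\theta)$ deletions in total. Stop after the first pass that reduces the determinant by a factor less than $2$. There are $\tO(d^2)$ passes, so this takes time $O(n)$. Every value $\bG'$ during the last pass satisfies $\bG'+\mu\bI\preceq2(\bG+\mu\bI)$ for the final $\bG$. Thus every surviving row has final score at most $2\theta$.

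Call a row of $\bA$ \emph{high} if its final score exceeds $2\theta$. The original sample contains $\tO(d^2/\theta)$ high rows, since all of them were deleted. The final $\bG$ is an integer matrix with entries less than $Y$ in magnitude, so it has $e^{\tO(d^2)}$ possible values. A Chernoff bound and a union bound over these values show that, with high probability, $\bA$ has $\tO(sd^2/\theta)$ high rows.

Now partition the rows of $\bA$ into groups of size at most $s$, using $\lceil n/s\rceil$ groups. For each group, form $O(\Lambda)$ sums of its rows with random signs. Mark the group if one of these sums has score above $2s^2\theta$. This takes time $\tO(\nnz(\bA)+n)$. By the triangle inequality, a marked group contains a high row. Conversely, if a row has score above $2s^2\theta$, then so does each signed sum of its group with probability at least $1/2$.

Let $J$ consist of the rows in marked groups that are not in the final $R$. Then $|J|=\tO(s^2d^2/\theta)\le n^{0.93}$. We have $\bB^\top\bB\succeq\bG$, and with high probability every row of $\bB$ has score at most $2s^2\theta$. The nonzero eigenvalues of $\bB^\top\bB$ are at most $Y$, and their product is a positive integer, so each is at least $\mu$. For a row $a_i$ of $\bB$ and any $y$ in its row space,
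\[(a_i^\top y)^2\le2s^2\theta\,(y^\top\bG y+\mu\|y\|_2^2)\le4s^2\theta\,\|\bB y\|_2^2\le\tau\|\bB y\|_2^2.\qedhere\]
\end{proof}

\subsection{One Solution for All Sparse Changes}
Let $\omega=\lceil n^{0.4}\rceil$. Pad $\bB$ with zero rows, with zero labels, until its number of rows $n'$ is a multiple of $\omega^2$. Let $\bQ$ be an orthonormal basis of its column space, and let $\bP=\bQ\bQ^\top$.

A \emph{row sample} $\bSig$ picks $n'/\omega^2=O(n^{0.2})$ independent uniform rows and multiplies each by $\omega$. Since $\omega^2\tau=O(n^{-0.07})$, Theorem~\ref{thm:chernoff} shows that with high probability
\begin{equation}\label{eq:embed}
\|\bSig\bB y\|_2^2=(1\pm\eta)\|\bB y\|_2^2\qquad\text{for all }y.
\end{equation}
During pre-processing we fix one such matrix $\widetilde\bB=\bSig\bB$.

\begin{lemma}\label{lem:anchor}
Given random access to a label vector $c^0$ for $\bB$, in time $n^{0.2}\poly(d\Lambda)$ we can compute a rational vector $y$ with the following property. With high probability, \emph{every} $c$ that differs from $c^0$ in at most $L$ entries satisfies
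\[\|\bB y-\bP c\|_2\le\eta\sqrt{F(\bB,c)}.\]
\end{lemma}
\begin{proof}
Let $c^*$ minimize $F(\bB,\cdot)$ over all such real vectors. The minimum is attained because they form a finite union of affine subspaces. Put $e=(\bI-\bP)c^*$, and draw a new row sample $\bSig$.

With probability at least $1-L/\omega^2=1-o(1)$, the sample avoids the entries where $c^*$ and $c^0$ differ, so $\bSig c^0=\bSig c^*$. Since $\bQ^\top e=0$, we also have $\E\|\bQ^\top\bSig^\top\bSig e\|_2^2\le\omega^2\tau\|e\|_2^2$. By Markov's inequality and \eqref{eq:embed}, with probability at least $0.9$ any minimizer $y'$ of $\|\bSig(\bB y'-c^0)\|_2$ satisfies
\[\|\bB y'-\bP c^*\|_2=\|(\bQ^\top\bSig^\top\bSig\bQ)^{-1}\bQ^\top\bSig^\top\bSig e\|_2=O(n^{-0.035})\|e\|_2.\]
Compute $O(\Lambda)$ independent candidates $y'$. Let $y$ be the candidate that minimizes the median of $\|\widetilde\bB(y-y')\|_2$ over all candidates. With high probability, more than half of the candidates satisfy the displayed bound. Then $y$ satisfies it too, with a larger constant.

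Now let $c$ be as in the statement. The vector $q=c-c^*$ has at most $2L$ nonzero entries, so $\|\bP q\|_2^2\le2L\tau\|q\|_2^2$. Since $\|e\|_2^2\le F(\bB,c)$, it follows that
\[\|\bP q\|_2^2\le4L\tau\|(\bI-\bP)q\|_2^2\le16L\tau F(\bB,c)=O(n^{-0.12})F(\bB,c).\]
The triangle inequality completes the proof.
\end{proof}

Write $b=(b_J,c)$, and let $\bA'$ consist of the rows $\bA_J$ and $\widetilde\bB$.

\begin{lemma}\label{lem:decouple}
If $\|\bB y-\bP c\|_2\le\eta\sqrt{F(\bB,c)}$, then
\[F(\bA,b)=(1\pm O(\eta))\Big(\|c-\bB y\|_2^2+F\big(\bA',(b_J,\widetilde\bB y)\big)\Big).\]
\end{lemma}
\begin{proof}
By Pythagoras, $\|c-\bB y\|_2^2=(1\pm\eta^2)F(\bB,c)$ and
\[F(\bA,b)=F(\bB,c)+\min_z\big(\|\bA_Jz-b_J\|_2^2+\|\bB z-\bP c\|_2^2\big).\]
The minimum is a squared distance to a subspace. Replacing $\bP c$ by $\bB y$ changes that distance by at most $\eta\sqrt{F(\bB,c)}$, and hence changes its square by $O(\eta)F(\bA,b)$. Finally, apply \eqref{eq:embed} to $\|\bB(z-y)\|_2^2$.
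\end{proof}

\subsection{Tracking the Remaining Residual}
\begin{lemma}\label{lem:light}
Suppose that $c$ receives at most $T_0$ adaptive single-entry updates, divided into $O(T_0/L)$ epochs of at most $L$ updates. At the start of each epoch we are given a vector $y$, possibly chosen adaptively, with $\poly(d\Lambda)$ bits and $\|\bB y\|_2\le e^{O(\Lambda)}$. With high probability, we can maintain $\|c-\bB y\|_2^2$ with relative error $\eps$ and additive error $O(L)$. This takes time $\tO(\nnz(\bA)+n)$ for pre-processing, $O(L)$ at the start of each epoch, and $\tO(\eps^{-2})$ per update in the worst case.
\end{lemma}
\begin{proof}
\emph{The estimate.}
Work in the Euclidean space $\R^{n'}\times\R^{L+1}$, with $\alpha=\Theta(\eps)$ sufficiently small, $\nu_{\min}=1/2$, and $\nu_{\max}=e^{O(\Lambda)}$ sufficiently large. At the start of an epoch, set $x=(c-\bB y,e_0)$, $w=0$ and $\rho=\Norm(x)$. If the $t$-th update of the epoch adds $\Delta$ to $c_i$, add $(\Delta e_i,e_t)$ to both $x$ and $w$. Then set
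\[(\lambda,\rho)\gets\Split(x,w,\rho,\|w\|^2),\qquad w\gets\lambda w,\]
and output $\rho+\|w\|^2$.

The coordinate $e_0$ ensures that $\|x-\lambda w\|\ge1$, so $\rho$ is never zero. By Lemma~\ref{lem:split}, the output is $(1\pm\eps)\|x\|^2$, where $\|x\|^2=\|c-\bB y\|_2^2+t+1$. The norm $\|x-w\|$ never increases during an epoch, so the epoch has $O(\Lambda/\alpha^2)$ steps. In total, the checker gives fewer than $k=\lceil n^{0.27}\rceil$ nonzero answers.

\emph{The checker.}
During pre-processing, draw $O(\Lambda)$ CountSketches $\bS$ with $\lceil n^{0.7}\rceil$ rows. On a question $(u,v)$, pass the median of the numbers $\ip{\bS u}{\bS v}$ to a single instance of $\Sparse(\alpha,k)$. For a \emph{fixed} question, Chebyshev's inequality and a Chernoff bound show that the median is within $\xi=n^{-0.34}$ of $\ip uv$ with high probability. This bound leaves room for the rounding described below.

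To handle adaptive questions, consider two other experiments. In the \emph{ideal} one, $\Sparse$ receives $\ip uv$. In the \emph{clipped} one, it receives the median clipped to within $\xi$ of $\ip uv$. Fix the sketches and view these two input rules as neighboring datasets. By Lemma~\ref{lem:sparse} and Theorem~\ref{thm:composition}, every event about the transcript is more likely in the clipped experiment by a factor of at most $\exp(O(k\Lambda\xi/\alpha))\le e$.

In the ideal experiment the questions are independent of the sketches. So with high probability, no question has a median that is off by more than $\xi$. The same therefore holds in the clipped experiment. On this event the clipped experiment coincides with the real one. Since $\xi\le\alpha/2$, all answers are correct with high probability.

\emph{Running time.}
For each sketch, pre-compute $\bS\bB$ and maintain $\bS c$, where $\bS$ is restricted to the first $n'$ coordinates. At the start of an epoch we obtain $\bS x$ for all sketches in time $n^{0.7}\poly(d\Lambda)\le L$, rounding $\bS\bB y$ to $O(\Lambda)$ binary places. We then maintain $\bS x$, $\bS w$, $w$, and the four numbers
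\[\|\bS x\|^2,\qquad\ip{\bS x}{\bS w},\qquad\|\bS w\|^2,\qquad\|w\|^2.\]
These numbers suffice for all questions. An update changes at most two entries of each vector.

Rescaling is lazy. We keep the running product of the multipliers $\lambda$, and store each entry of $w$ and $\bS w$ with the value that this product had when the entry was last touched. If $\lambda=0$, we start again with empty dictionaries. Only $\tO(\eps^{-2})$ multipliers in an epoch differ from $1$, and each has $O(\Lambda)$ bits. So all these values can be kept exactly, with $\tO(\eps^{-2})$ bits each. An update needs $\tO(1)$ arithmetic operations on them, which take time $\tO(\eps^{-2})$ by fast integer arithmetic.
\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first handle $T_0$ updates. Compute $J$, $\bB$ and $\widetilde\bB$. Initialize the data structure of Lemma~\ref{lem:light} for $\bB$, and that of Theorem~\ref{thm:tables} for $\bA'$. Since $\bA'$ has $O(n^{0.93})$ rows, all of this takes time $\tO(\nnz(\bA)+n)$.

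Divide the updates into epochs of length $L$. At the start of an epoch, compute $y$ from the current labels by Lemma~\ref{lem:anchor}; in particular, $\|\bB y\|_2\le2\|c\|_2$. Pass $y$ to the first structure. In the second, set the labels of the rows $\widetilde\bB$ to $\widetilde\bB y$, rounded to integers, using $O(n^{0.2})$ updates. This set-up takes time $O(L)$.

During the epoch, send each update to the structure that holds its row, and output the sum of the two estimates. Lemma~\ref{lem:anchor} covers every label vector that can occur in the epoch. So by Lemma~\ref{lem:decouple}, and since $\eta\le\eps$, the error is $O(\eps)F(\bA,b)+\poly(n)$. The additive term includes the rounding of $\widetilde\bB y$. This suffices by Section~\ref{sec:setting}.

To make the time bound worst-case, run two independent copies whose epochs are offset by $L/2$. Their first set-ups are done in pre-processing, and one copy starts with an epoch of length $L/2$. In the first half of each later epoch, a copy queues the incoming updates, performs its set-up, and then catches up. This takes time $\tO(\eps^{-2})$ per round. It is up to date throughout the second half of the epoch. Hence some copy can always answer.

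Finally, pre-processing for Theorem~\ref{thm:tables} on the whole matrix $\bA$ takes time $n\poly(d\Lambda/\eps)\le T_0/3$. We carry it out in the background during the first $T_0/3$ updates. We then feed that structure the recorded updates, two per round. It catches up by round $T_0$ and answers from then on.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In the OMv problem we are given an $N\times N$ Boolean matrix, followed by $N$ Boolean vectors, and must output each Boolean product before seeing the next vector. The OMv conjecture~\cite{HKNS15} states that no word RAM algorithm does this in time $O(N^{3-\gamma})$ with error probability at most $1/3$, for any constant $\gamma>0$. Certain hinted variants were recently refuted~\cite{AV26}; we use only the original conjecture.

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and fix constants $a\ge0$, $C\ge2$ and $\gamma\in(0,1/2)$. For an integer $D\to\infty$, let $K=\lceil D^a\rceil$. Consider instances with $n=\Theta(KD)$, $U=\poly(n)$, $\kappa(\bA)\le2$ and $T=n^C$ adaptive rounds. No algorithm does either of the following with probability at least $2/3$, where the time includes pre-processing and outputs are floating-point numbers.
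\begin{enumerate}
\item Achieve error $\eps F+\eps$ in all rounds, for $\eps=1/(32\sqrt D)$, in total time $O(T(K/\eps^2)^{1-\gamma})$.
\item Achieve error $F/10$ in all rounds, in total time $O(T(K\nnz(\bA))^{1/2-\gamma})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m=KD$ and $\bM\in\{0,1\}^{D\times m}$. For each part we build a matrix $\bA$ with $n=m+D$ rows and $O(Dm)$ nonzero entries. We use it to compute the integer product $\bM v$, for any $v\in\{0,1\}^m$, in $O(D\log m)$ rounds. In both cases the labels have the form $b=(\Gamma v,y)$, where $\Gamma$ is an integer and $y\in\Z^D$. Loading $v$ and resetting $y$ to zero takes $O(D)$ rounds. Put $r=\bM v-y$.

\emph{Part 1.}
Let $\Gamma=\lceil\sqrt{Dm/\eps}\,\rceil$ and $\bA=\begin{pmatrix}\Gamma\bI_m\\\bM\end{pmatrix}$. Then $\kappa(\bA)\le2$, and
\[F(\bA,b)=r^\top(\bI+\Gamma^{-2}\bM\bM^\top)^{-1}r=(1\pm\eps)\|r\|_2^2.\]
So each output is within $2\eps\|r\|_2^2+\eps$ of $\|r\|_2^2$. As $r$ is integral, the output tells us whether $r=0$. If $r\ne0$, it yields an integer $s$ with $\|r\|_2\le s\le3\|r\|_2$.

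For each $i$, change $y_i$ by $-s$ and by $+s$ in turn, and then restore it. The two outputs estimate
\[\|r+se_i\|_2^2-\|r-se_i\|_2^2=4sr_i\]
with error at most $10\eps s^2$. This determines $r_i$ to within $8\eps\|r\|_2$. Rounding the estimate to the nearest integer at most doubles its error. After all $D$ estimates are collected, add them to $y$. The new residual has norm at most $16\eps\sqrt D\,\|r\|_2=\|r\|_2/2$. After $O(\log m)$ repetitions, $y=\bM v$.

\emph{Part 2.}
Let $\Gamma=100m$, and let $\bE$ be the $D\times(D-1)$ matrix with columns $e_i-\Gamma e_{i+1}$. Put
\[\bA=\begin{pmatrix}\Gamma\bI_m&0\\\bM&\bE\end{pmatrix}.\]
The matrix $\bA/\Gamma$ is within $0.02$, in operator norm, of a matrix with orthonormal columns. So $\kappa(\bA)\le2$, and the kernel of $\bA^\top$ has dimension one. It is spanned by $h=(-\bM^\top z/\Gamma,\,z)$, where $z_i=\Gamma^{1-i}$. We have $1\le\|h\|_2\le1.01$ and
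\[F(\bA,b)=\Big(\sum_i\Gamma^{1-i}r_i\Big)^2\Big/\|h\|_2^2.\]
We keep $0\le r_j\le m$ for all $j$, and clear the entries of $r$ in order. Suppose $r_1=\dots=r_{i-1}=0$. Computing $\Gamma^{i-1}\sqrt{\widehat F}$ to within one percent gives a number $u=(1\pm0.1)(r_i+\theta)$, with $0\le\theta\le0.02$. If $u<1/2$, then $r_i=0$. Otherwise $0.45r_i\le\lceil u/2\rceil\le r_i$, and we add $\lceil u/2\rceil$ to $y_i$. So $O(\log m)$ rounds clear each entry, and at the end $y=\bM v$.

\emph{Solving OMv.}
In either part, the assumed algorithm spends $O(m^{1-\gamma})$ time per round on average. The reduction adds $\tO(K)$ time per round, which is $O(m^{1-\gamma})$ after decreasing $\gamma$ if necessary. Given an OMv instance of size $N$, choose $D$ so that $T=\Theta(N)$. Then $m=N^{\Omega(1)}$ and $m\le N$.

Cut the matrix into $O(N^2/(Dm))$ tiles of size $D\times m$, and compute the $N$ products for each tile as above. Restart the algorithm whenever too few of its $T$ rounds remain for another product. Run $O(\log N)$ independent copies, cut off any copy that exceeds its bounds, and take the majority result for each product. The total time is
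\[\tO\Big(\frac{N^2}{Dm}\cdot ND\cdot m^{1-\gamma}\Big)=\tO(N^3/m^\gamma)=N^{3-\Omega(1)},\]
contradicting the conjecture.
\end{proof}

\appendix
\section{A Monitor with Worst-Case Query Time}\label{app:monitor}
We prove Theorem~\ref{thm:monitor}. As in \cite{GLL26}, we use a hierarchy of samples in which later samples are corrected less often and are therefore more private. Here each level learns the difference between two consecutive samples and makes at most one update per query, which gives the worst-case time bound.

We need the multiplicative form of the generalization property of differential privacy; see \cite{BNS16,FS17}. We include a short proof.

\begin{lemma}\label{lem:general}
Let $S=(x_1,\dots,x_m)$ be drawn independently from $\calD$. Let $\psi:X\to[0,1]$ be the output of a $(\gamma,\delta')$-private mechanism on $S$, with $\gamma\le1/100$. For $s\ge1$, except with probability $2(m\delta'+e^{-s})$,
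\[|S\psi-\calD\psi|\le3\gamma\,\calD\psi+s/(\gamma m).\]
\end{lemma}
\begin{proof}
Put $Y=m(S\psi-e^{2\gamma}\calD\psi)$ and $\Phi(\psi,S)=\min(1,e^{\gamma Y-s})$. For fixed $\psi$, changing one sample changes $\Phi$ by a factor of at most $e^\gamma$. Let $S'$ be $S$ with $x_j$ redrawn, and let $\psi'$ be the output on $S'$. Then
\begin{align*}
\E[\psi(x_j)\Phi(\psi,S)]&\le e^\gamma\,\E[\psi'(x_j)\Phi(\psi',S)]+\delta'\\
&\le e^{2\gamma}\,\E[\psi'(x_j)\Phi(\psi',S')]+\delta'=e^{2\gamma}\,\E[\calD\psi\cdot\Phi(\psi,S)]+\delta',
\end{align*}
since $x_j$ is independent of $(\psi',S')$. Summing over $j$ gives $\E[Y\Phi]\le m\delta'$. On the other hand,
\[Y\Phi\ge(s/\gamma)\mathbf 1\{Y\ge s/\gamma\}-e^{-s}/\gamma.\]
So $\Pr[Y\ge s/\gamma]\le m\delta'+e^{-s}$. For the lower tail, take $Y=m(e^{-2\gamma}\calD\psi-S\psi)$ and use the same comparisons in the reverse order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monitor}]
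\emph{The mechanism.}
Let $p$ be the least positive integer with $2^p\ge\max(\sqrt k,80p/\alpha)$. Let $\beta$ be a power of two in $[\alpha/(80p),\alpha/(40p)]$, so that $2^{-p}\le\beta$. Put $k_i=4^{p-i}$ and $\gamma_i=2^{-i}/100$. Draw independent samples $S_0,\dots,S_p$, each of size $m=\Theta(\Lambda^32^p/\beta)$ with a large constant. The total size is $\tO(\sqrt k/\alpha+\alpha^{-2})$.

For $1\le i\le p$, keep an instance of $\Sparse(\beta,k_i)$ and a function $h_i:X\to[-1,1]$, initially zero. Only the values of $h_i$ on $S_0$ are stored. Keep also an instance of $\Sparse(\alpha,k_0)$, numbered $0$. On a query $q$:
\begin{enumerate}
\item For each $i\ge1$, pass $e_i=S_iq-S_{i-1}q-S_0(h_iq)$ to instance $i$, and let $a_i$ be the response.
\item Pass $e_0=S_0q+\sum_{i\ge1}(S_0(h_iq)+a_i)$ to instance $0$, and return its response.
\item For each $i\ge1$ with $a_i\ne0$, replace $h_i$ by $h_i+\beta\sign(a_i)q$, clipped pointwise to $[-1,1]$.
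\end{enumerate}
Stop if any instance stops. Each query takes worst-case time $\tO(m)$.

\emph{Privacy.}
Include the responses of all instances in the transcript, so that it determines the functions $h_i$. Given the transcript so far, changing one sample point changes each input by $O(p/m)$. For $i\ge1$, the sample $S_i$ enters only instances $i$ and $i+1$. The sample $S_0$ enters all instances. So for every $i\ge0$, the sample $S_i$ is accessed by at most $4k_i$ mechanisms, each $(O(\Lambda p/(m\beta)),0)$-private. By Theorem~\ref{thm:composition} and the choice of $m$, the transcript is $(\gamma_i,e^{-C\Lambda})$-private with respect to $S_i$.

Lemma~\ref{lem:general} now shows that any given $[0,1]$-valued function $\psi$ computed from the transcript satisfies, with high probability,
\begin{equation}\label{eq:general}
|S_i\psi-\calD\psi|\le3\gamma_i\,\calD\psi+\beta/4\qquad(0\le i\le p).
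\end{equation}
Assume that this holds for the functions used below, and that all instances of $\Sparse$ are accurate.

\emph{No instance $i\ge1$ stops.}
Suppose that instance $i$ gives $\ell\ge1$ nonzero responses, on queries $q_1,\dots,q_\ell$. Let $\sigma_s$ be the sign of the $s$-th of these responses, and let $h^{(s)}$ be the value of $h_i$ used for it. Put $f=\sum_s\sigma_sq_s$. Each nonzero response satisfies $\sigma_se_i\ge6\beta$, so
\begin{equation}\label{eq:mistakes}
6\beta\ell\le S_if-S_{i-1}f-\sum_s\sigma_sS_0(h^{(s)}q_s).
\end{equation}
Apply \eqref{eq:general} to $|f|/\ell$ and to the positive and negative parts of $f/\ell$. This gives $\calD|f|\le2S_0|f|+\beta\ell/2$ and, with $\phi=18\gamma_i$,
\begin{equation}\label{eq:bias}
S_if-S_{i-1}f\le9\gamma_i\,\calD|f|+\beta\ell\le\phi\,S_0|f|+2\beta\ell.
\end{equation}

At each point $x$, the update of $h_i(x)$ is projected gradient descent~\cite{Zin03}. For any $u\in[-1,1]$, it changes $(h_i(x)-u)^2$ by at most $2\beta\sigma_sq_s(x)(h^{(s)}(x)-u)+\beta^2$. Sum over $s$, take $u=\phi\sign f(x)$, and average over $x\in S_0$. We obtain
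\begin{equation}\label{eq:regret}
\sum_s\sigma_sS_0(h^{(s)}q_s)\ge\phi\,S_0|f|-\frac{\phi^2}{2\beta}-\frac{\beta\ell}2.
\end{equation}
Combining \eqref{eq:mistakes}, \eqref{eq:bias} and \eqref{eq:regret} gives $3\beta\ell\le\phi^2/(2\beta)$. Hence
\[\ell\le54\gamma_i^2/\beta^2\le0.0054\cdot4^{p-i}<k_i.\]
So only instance $0$ can stop, and only after $k_0\ge k$ nonzero responses.

\emph{Accuracy.}
The sum defining $e_0$ telescopes to $e_0=S_pq+\sum_{i\ge1}(a_i-e_i)$, and each $|a_i-e_i|$ is at most $9\beta$. Since $\gamma_p\le\beta/100$, applying \eqref{eq:general} to the positive and negative parts of $q$ gives $|S_pq-\calD q|\le\beta$. Thus $|e_0-\calD q|\le10p\beta\le\alpha/4$. Every $z$ within $\alpha/4$ of $\calD q$ is therefore within $\alpha/2$ of $e_0$, and Lemma~\ref{lem:sparse} completes the proof.
\end{proof}

\end{document}
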